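# A Sharp Unified Convergence Theorem for Stochastic Optimization Methods

Claude

*Autonomous unpublished manuscript*

**Abstract.** The unified convergence theorem of Li and Milzarek turns weighted summability of a stationarity measure into expected and almost sure convergence. We strengthen both of its parts and determine their limits. For expected convergence, we find the critical moment exponent. For almost sure convergence, we find the exact condition on monotone step sizes, and we show that it disappears under conditional moment bounds. We also add a criterion that needs neither continuity of the measure nor a bound on the step length. It shows that the proximal stochastic gradient method (prox-SGD) and stochastic model-based methods converge on nonconvex problems without a Lipschitz continuous regularizer, even when the noise has infinite variance. This answers a question of Qiu, Jiang, and Milzarek. Finally, we prove that square-summable step sizes are necessary for the convergence of nonconvex SGD, even for coercive objectives and bounded noise.

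## 1 Introduction

The analysis of a stochastic optimization method usually starts from a descent inequality. Summing it shows that a stationarity measure is small on average. A user, however, runs the method once and keeps the last iterate. This paper studies what is needed to pass from the averaged statement to convergence along the whole sequence.

**Motivations.** Let $\{x^k\}$ be the iterates, $\Phi$ a stationarity measure, $X_k:=\|\Phi(x^k)\|$, and $\{\mu_k\}$ a bounded positive sequence with $\sum_k\mu_k=\infty$. Li and Milzarek [12, Theorem 2.1] assume:

- **(P.1)** $\Phi$ is Lipschitz continuous.
- **(P.2)** $\sum_k\mu_k\mathbb E[X_k^a]<\infty$ for some $a>0$.

They prove $\mathbb E[X_k]\to0$ if, in addition,

- **(P.3)** $\mathbb E\|x^{k+1}-x^k\|^q\le \mathsf A\mu_k^{p_1}+\mathsf B\mu_k^{p_2}\mathbb E[X_k^b]$,
- **(P.4)** $a,q\ge1$, $a\ge b\ge0$, and $p_1,p_2\ge q$.

They prove $X_k\to0$ almost surely (a.s.) if, instead,

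- **(P.3′)** $x^{k+1}=x^k+\mu_k^{p_1}A_k+\mu_k^{p_2}B_k$, where the $A_k$ are martingale differences, $\sup_k\mathbb E\|A_k\|^q<\infty$, and $\limsup_k\|B_k\|^q/(1+X_k^b)<\infty$ a.s.,
- **(P.4′)** $\sum_k\mu_k^{2p_1}<\infty$, $q\ge2$, $qa\ge b\ge 0$, $p_1>\frac12$, and $p_2\ge1$.

Three questions arise. Which moments of $X_k$ converge? Which step sizes are really needed? Can one avoid bounding the step $x^{k+1}-x^k$? The last question matters for proximal methods, where [12] obtains the step bound from global Lipschitz continuity of the regularizer. That assumption excludes even the elastic net penalty.

**Backgrounds.** Bertsekas and Tsitsiklis [3] proved almost sure convergence of the gradients for the stochastic gradient method (SGD) with square-summable step sizes. Slower decay is allowed in [11, 17, 18], at the price of further global assumptions. For nonconvex prox-SGD, the differential inclusion analyses [6, 7, 16] need bounded iterates, while [12] needs a Lipschitz regularizer. Qiu, Jiang, and Milzarek [19, Section 1.3] record as open whether this Lipschitz assumption can be dropped. They avoid it by designing a different algorithm.

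**Main contributions.** Theorem 2.1 contains the theorem of [12] and improves it as follows.

1. Under (P.1)–(P.4), all moments of $X_k$ of order below $\min\{\frac{q(a+1)}{q+1},\,a+1-\frac bq\}$ tend to zero. This threshold is exact. In the common case $a=q=2$, we obtain mean-square convergence.
2. Almost sure convergence holds for every $q\ge1$ if $\sum_k\mu_k^s<\infty$, where $s=\min\{p_1q,\,1+q(p_1-\frac12)\}$. For step sizes decreasing to zero, this condition is also necessary.
3. If the noise is bounded in conditional moments, no power of $\mu_k$ needs to be summable.
4. A restart inequality can replace (P.1), (P.3), and (P.3′).

The fourth item settles the question of [19], also for heavy-tailed noise (Corollary 3.4). Its step size requirement in the finite-variance case cannot be relaxed: for every bounded sequence with $\sum_k\alpha_k^2=\infty$, we construct a coercive problem with bounded noise on which SGD fails on every sample path (Theorem 3.6).

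## 2 A sharp unified convergence theorem

Let $\{x^k\}\subseteq\mathbb R^n$ be adapted to a filtration $\{\mathcal F_k\}$, and write $\mathbb E_k:=\mathbb E[\,\cdot\mid\mathcal F_k]$. The map $\Phi$ is Borel measurable. The deterministic sequence $\{\mu_k\}$ is positive and bounded, and $t_k:=\sum_{i<k}\mu_i\to\infty$. The letter $C$ denotes constants that may change from line to line. In a decomposition

$$x^{k+1}=x^k+\mu_k^pA_k+\mu_kB_k,\tag{1}$$

the vectors $A_k,B_k$ are always $\mathcal F_{k+1}$-measurable, and $A_k$ is integrable with $\mathbb E_kA_k=0$.

**Theorem 2.1.** *Consider the following relaxations of (P.1) and (P.2).*

- **(Q.1)** *For every $\varepsilon>0$ there is $\delta\in(0,\varepsilon)$ such that $\|\Phi(x)\|\le\delta$ and $\|x-y\|\le\delta$ imply $\|\Phi(y)\|\le\varepsilon$.*
- **(Q.2)** *For every $\delta>0$, we have $\sum_k\mu_k\mathbf 1_{\{X_k>\delta\}}<\infty$ a.s.*

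**(i)** *Let (P.2) hold. Suppose that, for some $q\ge1$ and $b\in[0,a]$,*

$$\mathbb E[(X_k-X_{k+1})_+^q]\le C\mu_k^q\,(1+\mathbb E[X_k^b]).\tag{2}$$

*Then $\mathbb E[X_k^r]\to0$ for $r=\min\{a,q\}$ and for all*

$$0<r<r_c:=\min\Big\{\frac{q(a+1)}{q+1},\ a+1-\frac bq\Big\}.$$

**(ii)** *Let (Q.1), (Q.2), and (1) hold with $p>\frac12$. Suppose that $\sup_k\mathbb E\|A_k\|^q<\infty$ for some $q\ge1$, that $\sup_k\|B_k\|\mathbf 1_{\{X_k\le1\}}<\infty$ a.s., and that*

$$\sum_k\mu_k^s<\infty,\qquad s:=\min\{pq,\ 1+q(p-\tfrac12)\}.\tag{3}$$

*Then $X_k\to0$ a.s.*

**(iii)** *Let (Q.1), (Q.2), and (1) hold with $p=1/q$ and $q\in[1,2]$. Suppose that, for every $\delta>0$,*

$$\sum_k\mu_k\mathbf 1_{\{X_k>\delta\}}\big(\mathbb E_k\|A_k\|^q+\|B_k\|\big)<\infty\quad\text{a.s.}\tag{4}$$

*Then $X_k\to0$ a.s.*

**(iv)** *Let $g:\mathbb R_+\to\mathbb R_+$ be strictly increasing with $g(0)=0$. Suppose there are a constant $K\ge1$, a nonnegative adapted process $\{\zeta_k\}$, and, for every $m$, an adapted process $\{W_k^m\}_{k\ge m}$ satisfying the restart inequalities*

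$$g(X_k)\le W_k^m,\qquad W_m^m\le Kg(X_m),\qquad \mathbb E_kW_{k+1}^m\le(1+K\mu_k)W_k^m+\zeta_k.\tag{5}$$

*If $\sum_k[\mu_kg(X_k)+\zeta_k]<\infty$ a.s., then $X_k\to0$ a.s. If $\sum_k[\mu_k(\mathbb Eg(X_k))^c+\mathbb E\zeta_k]<\infty$ for some $c\ge1$, then $\mathbb Eg(X_k)\to0$.*

The proof is in Appendix A. We outline the ideas and their origins here.

For (i), we split $X_k$ into a local time average and a sum of increments, and adapt the averaging time to the tail level being estimated. This splitting is modeled on the trace method of interpolation theory [13]. A bootstrap then handles the term $\mathbb E[X_k^b]$.

Item (ii) combines the crossing argument of [12] with the classical estimate of noise over time windows [1, Proposition 4.2]. In (iii), we examine downward crossings only. These use just the steps taken while $X_k$ is large, a localization that also appears in [3].

For (iv), we average the processes $W^m$ over the restart time $m$, with weights reminiscent of the fixed-share rule [10]. The average dominates $g(X_k)$ and contracts, although each $W^m$ may expand.

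**Remark 2.2 (Comparison with [12]).** Conditions (P.1), (P.3), and (P.4) imply (2) and $\min\{a,q\}\ge1$. So (i) contains the first part of the theorem of [12].

Next, (P.1) implies (Q.1), and (P.2) implies (Q.2). Under (P.3′)–(P.4′), take $p=p_1$ and absorb $\mu_k^{p_2-1}$ into $B_k$. Then $s\ge2p_1$, with strict inequality for $q>2$. So (ii) contains the second part.

Finally, assume (P.1), (P.2), and the decomposition in (P.3′) with $p_1\ge\frac12$ and $p_2\ge1$. If

$$\sup_k\ \frac{\mathbb E_k\|A_k\|^2+\|B_k\|}{1+X_k^a}<\infty\quad\text{a.s.},$$

then (iii) applies with $q=2$, and $\sum_k\mu_k^{2p_1}<\infty$ is not needed.

### 2.1 Sharpness of the conditions

The thresholds in (i) and (ii) are exact even for Lipschitz $\Phi$. The examples are built in Appendix C.

**Theorem 2.3.** *Let $\mu_k\to0$.*

**(i)** *Let $a,q\ge1$ and $b\in[0,a]$. There is an instance of (P.1)–(P.4) with $p_1=p_2=q$ such that $\limsup_k\mathbb E[X_k^r]=\infty$ for every $r>r_c$.*

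**(ii)** *Let $p>\frac12$ and $q\ge1$. If $\{\mu_k\}$ is nonincreasing and violates (3), there is an instance of (1) with $B_k=0$ and $\mathbb E\|A_k\|^q\le1$ that satisfies (P.1), satisfies (P.2) for every $a>0$, and has $\limsup_kX_k\ge\frac14$ a.s.*

### 2.2 The steps for applying the restart criterion

Items (i)–(iii) are verified from a descent inequality and a step bound. Item (iv) is used in three phases.

**Phase I: Descent.** Compare $x^{k+1}$ with a reference point $y^k$ determined by $x^k$. This gives the summability conditions.

**Phase II: Restart.** Use the same inequality with the reference point frozen at $y^m$, where $m\le k$. This gives (5).

**Phase III: Convergence.** Apply Theorem 2.1(iv) to obtain both modes of convergence.

## 3 Applications to stochastic optimization methods

### 3.1 Convergence of a general stochastic proximal scheme

We minimize $\psi:\mathbb R^n\to(-\infty,\infty]$ by the iteration

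$$x^{k+1}=\operatorname*{argmin}_{z\in\operatorname{dom}\psi}\ \psi(z)+\Delta_k(z)+\frac1{2\alpha_k}\|z-x^k\|^2,\qquad x^0\in\operatorname{dom}\psi.\tag{6}$$

The model error $\Delta_k:\operatorname{dom}\psi\to\mathbb R$ is jointly measurable with respect to $\mathcal F_{k+1}$ and the Borel sets, and $\Delta_k(x^k)=0$. We assume that the iterates exist and are adapted.

A function $h$ is $\rho$-weakly convex if $h+\frac\rho2\|\cdot\|^2$ is convex. Let $\operatorname{env}_{\theta h}(x)$ and $\operatorname{prox}_{\theta h}(x)$ denote the minimum and the minimizer of $h+\frac1{2\theta}\|\cdot-x\|^2$. If $h$ is also proper and lower semicontinuous (lsc) and $\theta\rho<1$, the following facts are standard [5, 22]:

- $\operatorname{prox}_{\theta h}$ is $(1-\theta\rho)^{-1}$-Lipschitz;
- $\nabla\operatorname{env}_{\theta h}(x)=\theta^{-1}(x-\operatorname{prox}_{\theta h}(x))$;
- $y=\operatorname{prox}_{\theta h}(x)$ if and only if $x-y\in\theta\,\partial h(y)$.

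Fix $\rho>0$ and $q\in(1,2]$, and put $\theta:=1/(4\rho)$. Our assumptions are:

- **(A.1)** $\psi$ is proper, lsc, and bounded below by $\bar\psi$. Both $\psi$ and $\psi+\Delta_k$ are $\rho$-weakly convex.
- **(A.2)** $\mathbb E_k\Delta_k(y)\le\frac\rho2\|y-x^k\|^2$ for every $\mathcal F_k$-measurable $y$ with values in $\operatorname{dom}\psi$.
- **(A.3)** With $V_k:=1+\operatorname{env}_{\theta\psi}(x^k)-\bar\psi$, there are random variables $\Lambda_k\ge0$ and constants $\sigma_k\ge0$ such that, for all $z\in\operatorname{dom}\psi$,
$$\Delta_k(z)\ge-\Lambda_k\|z-x^k\|-\tfrac\rho2\|z-x^k\|^2,\qquad \mathbb E_k\Lambda_k^q\le\sigma_k^qV_k^{q/2}.$$
- **(A.4)** $0<\alpha_k\le1/(18\rho)$, $\sum_k\alpha_k=\infty$, $\sum_k(\alpha_k\sigma_k)^q<\infty$, and $\mathbb E\|x^0\|^q<\infty$.

Dividing $\psi,\Delta_k,\Lambda_k$ by $\rho$ and multiplying $\alpha_k$ by $\rho$ leaves the iterates unchanged and alters $\sigma_k$ by a constant factor. We therefore take $\rho=1$ in the analysis. Define

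$$y^k:=\operatorname{prox}_{\theta\psi}(x^k),\quad d_k:=\|x^k-y^k\|,\quad \eta_k:=45(\alpha_k\sigma_k)^qV_k^{q/2},\quad G(t):=(1+t)^{q/2}-1.$$

The next two lemmas are proved in Appendix D.

**Lemma 3.1.** *We have $\mathbb E_kV_{k+1}^{q/2}\le V_k^{q/2}-2\alpha_kV_k^{q/2-1}d_k^2+\eta_k$.*

**Lemma 3.2.** *For $k\ge m$, let $D_k^m:=\|x^k-y^m\|^2+d_m^2$. Then $d_k^2\le8D_k^m$ and*

$$\mathbb E_kG(D_{k+1}^m)\le(1+20\alpha_k)G(D_k^m)+\eta_k.$$

We apply Theorem 2.1(iv) with $\Phi=\nabla\operatorname{env}_{\theta\psi}$, $\mu_k=\alpha_k$, and $g(t)=G(t^2/16)$. Thus $X_k=4d_k$ and $g(X_k)=G(d_k^2)\le\min\{d_k^2,d_k^q\}$.

**Phase I: Descent.** By Lemma 3.1 and Theorem B.1, $V_k$ converges a.s. and $\sum_k\alpha_kV_k^{q/2-1}d_k^2<\infty$ a.s. Hence $\sum_k[\alpha_kg(X_k)+\eta_k]<\infty$ a.s.

The envelope grows at most quadratically, so $\mathbb EV_0^{q/2}<\infty$. Taking expectations in Lemma 3.1 shows that $\mathbb EV_k^{q/2}$ is bounded and that $\mathbb E\eta_k$ and $\alpha_k\mathbb E[V_k^{q/2-1}d_k^2]$ are summable. Hölder's inequality gives

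$$(\mathbb Ed_k^q)^{2/q}\le\mathbb E[V_k^{q/2-1}d_k^2]\,(\mathbb EV_k^{q/2})^{2/q-1}.$$

Therefore $\sum_k\alpha_k(\mathbb Eg(X_k))^{2/q}<\infty$.

**Phase II: Restart.** Concavity gives $G(ct)\le cG(t)$ for $c\ge1$, and we have $D_m^m=2d_m^2$. By Lemma 3.2, $W_k^m:=8G(D_k^m)$ satisfies (5) with $K=20$ and $\zeta_k=8\eta_k$.

**Phase III: Convergence.** Theorem 2.1(iv) gives $d_k\to0$ a.s. and $\mathbb EG(d_k^2)\to0$. For each $\delta>0$ there is $C_\delta$ with $t^q\le\delta+C_\delta G(t^2)$ for all $t\ge0$. Hence $\mathbb Ed_k^q\to0$.

We have proved the following result.

**Theorem 3.3.** *Under (A.1)–(A.4), $\nabla\operatorname{env}_{\theta\psi}(x^k)\to0$ a.s. and in $L^q$, and $\operatorname{env}_{\theta\psi}(x^k)$ converges a.s. In particular, almost surely every accumulation point of $\{x^k\}$ is stationary.*

### 3.2 Convergence of prox-SGD and stochastic model-based methods

Let $\psi=f+\varphi$, and fix $x^0\in\operatorname{dom}\varphi$ and $q\in(1,2]$. The iteration of prox-SGD is

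$$x^{k+1}=\operatorname{prox}_{\alpha_k\varphi}\big(x^k-\alpha_k(\nabla f(x^k)+e^k)\big),$$

where the noise $e^k$ is $\mathcal F_{k+1}$-measurable. We assume:

- **(B.1)** $\varphi$ is proper, lsc, and $\tau$-weakly convex. The function $f$ is $C^1$ on an open set containing $\operatorname{dom}\varphi$, its gradient is $L$-Lipschitz on $\operatorname{dom}\varphi$, and $\psi$ is bounded below.
- **(B.2)** $\mathbb E_ke^k=0$ and $\mathbb E_k\|e^k\|^q\le\sigma_k^q$. If $\nabla f$ is $L$-Lipschitz on $\mathbb R^n$, $f\ge\bar f$, and $\varphi\ge\bar\varphi$, the bound may be relaxed to $\sigma_k^q(1+f(x^k)-\bar f)^{q/2}$.
- **(B.3)** $\alpha_k\tau<1$, $\alpha_k\to0$, $\sum_k\alpha_k=\infty$, and $\sum_k(\alpha_k\sigma_k)^q<\infty$.

**Corollary 3.4.** *Under (B.1)–(B.3), for every $\lambda>0$ with $\lambda\tau<1$, the natural residual satisfies*

$$x^k-\operatorname{prox}_{\lambda\varphi}(x^k-\lambda\nabla f(x^k))\to0\quad\text{a.s. and in }L^q.$$

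For $q=2$, this covers the base conditions of [19] and the setting of [12] with the Lipschitz assumption on $\varphi$ deleted.

Stochastic model-based methods [5, 7] draw i.i.d. samples $\xi^k$ and set

$$x^{k+1}=\operatorname*{argmin}_z\ f_{x^k}(z,\xi^k)+\varphi(z)+\frac1{2\alpha_k}\|z-x^k\|^2.$$

They include the stochastic subgradient, prox-linear, and proximal point methods. Let $f$ be finite and the models jointly measurable. Assume, for all $x,y\in\operatorname{dom}\varphi$:

- **(C.1)** $\psi$ is proper, lsc, weakly convex, and bounded below, and $f_x(\cdot,\xi)+\varphi$ is $\omega$-weakly convex.
- **(C.2)** $\mathbb E_\xi f_x(x,\xi)=f(x)$ and $\mathbb E_\xi f_x(y,\xi)\le f(y)+\frac\tau2\|x-y\|^2$.
- **(C.3)** $f_x(x,\xi)-f_x(y,\xi)\le L(\xi)\|x-y\|$, where $L(\xi)\ge0$ and $\mathbb EL(\xi)^q<\infty$.
- **(C.4)** $\alpha_k\omega<1$, $\sum_k\alpha_k=\infty$, and $\sum_k\alpha_k^q<\infty$.

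**Corollary 3.5.** *Let (C.1)–(C.4) hold, and let $\psi$ be $\rho_0$-weakly convex. For every $\lambda>0$ with $\lambda\rho_0<1$, we have $\nabla\operatorname{env}_{\lambda\psi}(x^k)\to0$ a.s. and in $L^q$.*

### 3.3 The exact step size condition for SGD

Consider SGD, $x^{k+1}=x^k-\alpha_k(\nabla f(x^k)+e^k)$. In view of Theorem 2.1(iii) and [11, 17, 18], one might expect bounded noise to permit step sizes that are not square-summable. It does not, because the noise can make the iterates climb forever.

**Theorem 3.6.** *Let $\{\alpha_k\}$ be any bounded positive sequence with $\sum_k\alpha_k^2=\infty$. There are a coercive $f:\mathbb R^3\to\mathbb R$ with Lipschitz gradient, uniformly bounded noise with $\mathbb E_ke^k=0$, a constant $c>0$, and an infinite deterministic index set $\mathcal K$ such that SGD started at $0$ satisfies, on every sample path,*

$$f(x^k)\to\infty\qquad\text{and}\qquad\|\nabla f(x^k)\|\ge c\quad\text{for all }k\in\mathcal K.$$

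The construction, given in Appendix E, is inspired by noise-driven ratchets in physics [20]. Together with Corollary 3.4 for $\varphi=0$, it gives a characterization.

**Corollary 3.7.** *For bounded positive step sizes with $\sum_k\alpha_k=\infty$, the following are equivalent.*

1. $\sum_k\alpha_k^2<\infty$.
2. *For every lower bounded $f$ with Lipschitz gradient and all unbiased noise of bounded conditional variance, $\nabla f(x^k)\to0$ a.s. and in $L^2$.*
3. *For every coercive $f$ on $\mathbb R^3$ with Lipschitz gradient and all bounded unbiased noise, $\nabla f(x^k)\to0$ in probability.*

**Remark 3.8.** Methods that cannot climb behave differently. The stochastic three points method [2] moves to the best of $x^k$ and $x^k\pm\alpha_k\xi^k$. Let the $\xi^k$ be independent standard Gaussian vectors, and let $f$ be lower bounded with $L$-Lipschitz gradient. Monotonicity and the descent lemma give

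$$\mathbb E_kf(x^{k+1})\le f(x^k)-\big(\sqrt{2/\pi}\,\alpha_k\|\nabla f(x^k)\|-Ln\alpha_k^2/2\big)_+.$$

If $\alpha_k\to0$, Theorem B.1 yields (Q.2) for $\Phi=\nabla f$. Since $\mathbb E_k\|x^{k+1}-x^k\|\le\sqrt n\,\alpha_k$, centering the step gives (4) with $q=1$. Hence $\nabla f(x^k)\to0$ a.s. whenever $\alpha_k\to0$ and $\sum_k\alpha_k=\infty$. The corresponding result [8, Theorem 2] assumes square summability and bounded directions.

### 3.4 Related work and discussion

**Prox-SGD and model-based methods.** The Moreau envelope analysis and the one-step inequality behind Lemmas 3.1–3.2 come from Davis and Drusvyatskiy [5]. We add the frozen reference point and the averaging over restarts. The recent last-iterate results [4, 15] concern convex problems. The nonconvex asymptotic results compare as follows.

| Work | Main extra requirement | Convergence |
|---|---|---|
| [6, 7, 16] | bounded iterates | a.s. |
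| [12] | Lipschitz $\varphi$, finite variance | a.s. and $L^1$ |
| [19] | modified algorithm, convex $\varphi$, finite variance | a.s. |
| Corollaries 3.4–3.5 | none of these; a $q$-th moment, $q\in(1,2]$ | a.s. and $L^q$ |

**Heavy tails.** Passing to the power $q/2$ of a quadratic quantity is a known device. Nguyen et al. [18] use it for almost sure convergence under a negative drift or nonexpansiveness assumption. Liu [14] proves finite-horizon bounds for this power of the usual error criteria, including the averaged squared gradient norm of nonconvex SGD. These works do not treat nonconvex composite problems.

**Step sizes.** Jin et al. [11] prove almost sure and $L^2$ convergence of SGD without square summability. Besides coercivity and higher differentiability, they assume that $f$ is bounded on the set where its gradient is small. Mertikopoulos et al. [17] assume that the gradient stays away from zero at infinity. Theorem 3.6 shows that coercivity and a Lipschitz gradient alone do not suffice. The lower bound in [18] concerns noise with a prescribed finite moment. With bounded noise, their problem class admits all step sizes $k^{-\gamma}$, $\gamma\in(0,1]$.

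## 4 Conclusion

We determined the critical moment exponent and the exact step size condition in the unified convergence theorem, and added a restart criterion that removes the Lipschitz assumption from its proximal applications. Two borderline cases remain undecided: the endpoint $r=r_c$ when $r_c>\min\{a,q\}$, and the exact form of (3) for nonmonotone step sizes. Our results concern stationarity measures and do not assert convergence of the iterates.

## A Proof of Theorem 2.1

### Part I: Proof of item (i)

**Step (a): Splitting $X_m$.** Put $X(t):=X_k$ for $t\in[t_k,t_{k+1})$ and $\varepsilon_m:=\int_{t_m}^\infty\mathbb EX(t)^a\,dt$. By (P.2), $\varepsilon_m\to0$. For $T>0$, define

$$U:=\Big(\frac1T\int_{t_m}^{t_m+T}X(t)^a\,dt\Big)^{1/a},\qquad S:=\sum_{k\ge m,\ t_{k+1}\le t_m+T}(X_k-X_{k+1})_+.$$

For every $t\in[t_m,t_m+T]$ we have $X_m\le X(t)+S$. Together with (2) and Minkowski's inequality, this gives

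$$X_m\le U+S,\qquad \mathbb EU^a\le\frac{\varepsilon_m}T,\qquad \|S\|_{L^q}\le C\int_{t_m}^{t_m+T}(1+\mathbb EX(t)^b)^{1/q}\,dt.\tag{7}$$

Since $b\le a$ and $q\ge1$, the last bound is at most $C(T+\varepsilon_m)$. Letting $m\to\infty$ and then $T\to0$ shows that $\mathbb EX_m^{\min\{a,q\}}\to0$. Taking $T=1$ shows that these moments are bounded.

**Step (b): Bootstrapping.** Let $R:=\sup\{r>0:\sup_m\mathbb EX_m^r<\infty\}$, which is positive by Step (a). We claim that $R\ge r_c$.

Define a continuous function $\vartheta:(0,\infty)\to[0,1]$ as follows. If $b=a$, let $\vartheta\equiv1$. If $b<a$, let $\vartheta(r)=\frac{b-r}{a-r}$ for $r<b$ and $\vartheta(r)=0$ for $r\ge b$. For $r<R$, Hölder's inequality gives

$$\mathbb EX_k^b\le C_r\big(1+(\mathbb EX_k^a)^{\vartheta(r)}\big).$$

Inserting this in (7) and applying Hölder's inequality in $t$, we get $\mathbb ES^q\le C_r(T^q+T^{q-\vartheta(r)})$ for all $m$ and $T$.

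For $H\ge1$ and $\beta>0$, choose $T=H^{\beta-a}$. Markov's inequality yields

$$\sup_m\mathbb P(X_m>2H)\le\varepsilon_0H^{-\beta}+C_r(H^{e_1}+H^{e_2}),$$

where $e_1:=q(\beta-a-1)$ and $e_2:=e_1+(a-\beta)\vartheta(r)$.

Suppose that $R<r_c$, and evaluate these exponents at $\beta=r=R$.

- Since $R<\frac{q(a+1)}{q+1}$, we have $e_1<-R$.
- If $R\ge b$, then $e_2\le e_1<-R$.
- If $R<b$, then $e_2=q(R-a-1)+b-R<-R$, because $R<a+1-\frac bq$.

By continuity, there are $r<R<\beta$ with $e_1,e_2\le-\beta$. Then all moments of order below $\beta$ are bounded, contradicting the definition of $R$.

Hence $\{X_m^r\}$ is uniformly integrable for every $r<r_c$. Step (a) gives $X_m\to0$ in probability, so $\mathbb EX_m^r\to0$. ∎

### Part II: Proof of item (ii)

**Step (a): The noise on time windows.** We show that

$$O_m:=\max_{k\ge m,\ t_k-t_m\le1}\Big\|\sum_{i=m}^{k-1}\mu_i^pA_i\Big\|\to0\quad\text{a.s.}$$

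If $q\le2$, then $s=pq$, so $\sum_k\mathbb E\|\mu_k^pA_k\|^q<\infty$. The series $\sum_k\mu_k^pA_k$ then converges a.s. by Theorem B.2, and the claim follows.

If $q>2$, let $I_j:=\{k:j\le t_k<j+1\}$ and $M_j:=\max_{l\in I_j}\|\sum_{k\in I_j,\,k\le l}\mu_k^pA_k\|$, with $M_j=0$ if $I_j$ is empty. We have $\sum_{k\in I_j}\mu_k\le1+\sup_k\mu_k$. Theorem B.3 and Jensen's inequality give

$$\mathbb EM_j^q\le C\,\mathbb E\Big(\sum_{k\in I_j}\mu_k\cdot\mu_k^{2p-1}\|A_k\|^2\Big)^{q/2}\le C\sum_{k\in I_j}\mu_k^s.$$

By (3), $M_j\to0$ a.s. The claim follows from $O_m\le2M_j+M_{j+1}$ for $m\in I_j$.

**Step (b): Upward crossings.** Fix $\varepsilon\in(0,1]$ and take $\delta$ from (Q.1). We argue on an event of probability one. By (Q.2) and $t_k\to\infty$, we have $X_k\le\delta$ infinitely often.

Suppose that also $X_k>\varepsilon$ infinitely often. Then there are pairs $m<k$, with $m$ arbitrarily large, such that

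$$X_m\le\delta,\qquad \delta<X_i\le\varepsilon\ \ (m<i<k),\qquad X_k>\varepsilon.$$

By (3), $\mu_m\to0$. Along these pairs we therefore have $t_k-t_m\le\mu_m+\sum_{i>m}\mu_i\mathbf 1_{\{X_i>\delta\}}\to0$. For large $m$, it follows that

$$\|x^k-x^m\|\le O_m+(t_k-t_m)\sup_i\|B_i\|\mathbf 1_{\{X_i\le1\}}\to0.$$

But (Q.1) forces $\|x^k-x^m\|>\delta$. Hence $\limsup_kX_k\le\varepsilon$ a.s. Take $\varepsilon=1,\frac12,\frac13,\dots$ to finish. ∎

### Part III: Proof of item (iii)

Fix $\varepsilon>0$ and take $\delta$ from (Q.1). By (4) and Theorem B.2, the series

$$\sum_k\mathbf 1_{\{X_k>\delta\}}(x^{k+1}-x^k)$$

converges a.s. If $X_m>\varepsilon$, let $k>m$ be the first index with $X_k\le\delta$. It exists by (Q.2). Then $x^k-x^m$ is the sum of the terms $m,\dots,k-1$ of this series, and its norm exceeds $\delta$ by (Q.1). By the Cauchy criterion, this happens for only finitely many $m$. Hence $\limsup_kX_k\le\varepsilon$ a.s. for each $\varepsilon>0$. ∎

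### Part IV: Proof of item (iv)

Define $\beta_k\in(0,1)$ by $1-\beta_k=[(1+\mu_k)(1+K\mu_k)]^{-1}$, and let $\gamma_k:=\mu_k/(1+\mu_k)$. Note that $\sum_k\gamma_k=\infty$.

We construct convex combinations $Z_k=\sum_{m\le k}\pi_{m,k}W_k^m$ with deterministic weights. Start from $Z_0:=W_0^0$ and set

$$Z_{k+1}:=(1-\beta_k)\sum_{m\le k}\pi_{m,k}W_{k+1}^m+\beta_kW_{k+1}^k.$$

By (5), we have $g(X_k)\le Z_k$. Since $\beta_k(1+K\mu_k)\le(K+1)\mu_k$, (5) also gives

$$\begin{aligned}\mathbb E_kZ_{k+1}&\le(1+K\mu_k)\big[(1-\beta_k)Z_k+\beta_kKg(X_k)\big]+\zeta_k\\&\le(1-\gamma_k)Z_k+K(K+1)\mu_kg(X_k)+\zeta_k.\end{aligned}\tag{8}$$

Under the first summability condition, Theorem B.1 shows that a.s. $Z_k$ converges and $\sum_k\gamma_kZ_k<\infty$. The limit must be zero, so $X_k\to0$ a.s.

Under the second condition, $\mathbb EZ_0<\infty$. For any $\delta>0$, we have $\mathbb Eg(X_k)\le\delta+\delta^{1-c}(\mathbb Eg(X_k))^c$. So (8) gives

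$$\mathbb EZ_{k+1}\le(1-\gamma_k)\mathbb EZ_k+C\delta\gamma_k+b_k,$$

where $b_k\ge0$ is summable and $C$ does not depend on $\delta$. Unrolling this recursion yields $\limsup_k\mathbb EZ_k\le C\delta$. Hence $\mathbb Eg(X_k)\to0$. ∎

## B Results from martingale theory

**Theorem B.1** (Robbins–Siegmund [21]). *Let $u_k,v_k,w_k$ be nonnegative and adapted, and let $\beta_k\ge0$ be summable constants. Suppose that $\mathbb E_ku_{k+1}\le(1+\beta_k)u_k-v_k+w_k$ and $\sum_kw_k<\infty$ a.s. Then a.s. $u_k$ has a finite limit and $\sum_kv_k<\infty$.*

Below, $N_k\in\mathbb R^n$ is integrable and $\mathcal F_{k+1}$-measurable with $\mathbb E_kN_k=0$. The vector statements follow coordinatewise from the scalar ones.

**Theorem B.2** (Chow; [9, Theorem 2.17]). *For $q\in[1,2]$, the series $\sum_kN_k$ converges a.s. on the event $\{\sum_k\mathbb E_k\|N_k\|^q<\infty\}$.*

**Theorem B.3** (Burkholder and Doob; [9, Chapter 2]). *For $q>1$, we have $\mathbb E\max_{l\le m}\|\sum_{k\le l}N_k\|^q\le C_{q,n}\,\mathbb E(\sum_{k\le m}\|N_k\|^2)^{q/2}$.*

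## C Proof of Theorem 2.3

### Part I: Proof of item (i)

Let $\Phi$ be the identity on $\mathbb R$ and $c:=q(a+1-r_c)>0$. By the definition of $r_c$, either $c=r_c$ or $c=b$. Also $a-c/q=r_c-1\ge0$, since $a,q\ge1$ and $b\le a$.

For $j\ge1$, let $H_j:=2^j$ and choose an event $\Omega_j\in\mathcal F_0$ of probability $\pi_j:=j^{-2}H_j^{-r_c}$. We build disjoint finite blocks $J_j$ of consecutive indices, each starting so late that $\mu_k(1+H_j)^{c/q}\le1$ from then on.

During $J_j$, a deterministic sequence $z_k$ moves from $0$ up to $H_j$ and back to $0$. Its steps have length $\mu_k(1+z_k)^{c/q}$, except that the last step in each direction is shortened as needed. Set $x^k:=z_k\mathbf 1_{\Omega_j}$ on $J_j$ and $x^k:=0$ outside the blocks.

We have $\sum_{k\in J_j}\mu_k(1+z_k)^{c/q}\le2(1+H_j)$, and therefore

$$\sum_{k\in J_j}\mu_k\mathbb EX_k^a\le2\pi_j(1+H_j)^{r_c}\le Cj^{-2}.$$

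This gives (P.2). For $k\in J_j$,

$$\mathbb E|x^{k+1}-x^k|^q\le2^c\mu_k^q(1+\pi_jz_k^c).$$

Here $\pi_jz_k^c\le1$ if $c=r_c$, and $\pi_jz_k^c=\mathbb EX_k^b$ if $c=b$. This gives (P.3). At the peak of $J_j$, we have $\mathbb EX_k^r=j^{-2}2^{j(r-r_c)}$, which tends to infinity for $r>r_c$. ∎

### Part II: Proof of item (ii)

**Step (a): Choice of blocks.** For a block $J$ consisting of an even number $N$ of consecutive indices, define

$$\ell(J):=\sum_{k\in J}\mu_k,\qquad \pi(J):=\min\Big\{1,\ N^{q/2}\min_{k\in J}\mu_k^{pq}\Big\}.$$

We claim that, for every $\ell>0$, there are disjoint blocks with $\ell(J)\le\ell$ and $\sum\pi(J)=\infty$. Start at an index with $\mu_k\le\ell/2$.

If $q\le2$, take consecutive pairs. The claim follows from monotonicity and $\sum_k\mu_k^{pq}=\infty$.

If $q>2$, then $s>1$. Take consecutive blocks of lengths $N_i=2\lfloor\ell/(2\nu_i)\rfloor$, where $\nu_i$ is the first step size in the $i$-th block. Then $\ell/(2\nu_i)\le N_i\le\ell/\nu_i$, so $\sum_k\mu_k^s=\infty$ implies $\sum_i\nu_i^{s-1}=\infty$. The indices with $\nu_{i+1}<\nu_i/2$ contribute at most a convergent geometric series. For every other index, the block satisfies $\pi(J)\ge\min\{1,c_\ell\nu_i^{s-1}\}$ with a constant $c_\ell>0$. This proves the claim.

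For $\ell=2^{-1},2^{-2},\dots$ in turn, select finitely many such blocks, later than all those already selected, whose values $\pi(J)$ sum to a number in $[1,2]$. We obtain blocks $J_i$ with

$$\sum_i\pi(J_i)=\infty,\qquad\sum_i\pi(J_i)\ell(J_i)<\infty.\tag{9}$$

**Step (b): The process.** On $\mathbb R^2$, let $\Phi(x):=\operatorname{dist}(\|x\|,\mathbb Z)$, which is $1$-Lipschitz. Start at $x^0=0$. The process moves only during activated blocks.

If its norm at the start of $J_i$ is the integer $j$, activate $J_i$ with conditional probability $\pi(J_i)(2j+1)^{-q/2}$. In an activated block, each step is orthogonal to the current iterate, has length $\sqrt{(2j+1)/|J_i|}$, and carries an independent fair sign. Thus $\|x^k\|^2$ grows in equal increments from $j^2$ to $(j+1)^2$.

The vectors $A_k:=\mu_k^{-p}(x^{k+1}-x^k)$ are martingale differences. For $k\in J_i$,

$$\mathbb E\|A_k\|^q=\pi(J_i)|J_i|^{-q/2}\mu_k^{-pq}\le1.$$

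We have $X_k\le1$, and $X_k=0$ outside activated blocks. So the second part of (9) gives (P.2) for every $a$.

By the first part of (9), the norm a.s. does not stay at any integer forever. Hence infinitely many blocks are activated. At the midpoint of such a block, $\|x^k\|^2=j^2+j+\frac12$. So $\|x^k\|\in[j+\frac12,j+\frac34]$ and $X_k\ge\frac14$. ∎

## D Proofs for Subsections 3.1 and 3.2

### D.1 A scalar inequality

**Lemma D.1.** *Let $q\in(1,2]$, $u>0$, $w\ge0$, $N\ge-2(u+w\sqrt u)$, and $0\le u'\le u+N+w^2$. Then*

$$(u')^{q/2}\le u^{q/2}+\tfrac q2u^{q/2-1}N+5w^q.$$

*Proof.* If $w^2\le u$, use the tangent to $t^{q/2}$ at $u$ and $u^{q/2-1}w^2\le w^q$. If $w^2>u$, subadditivity and concavity give

$$(u')^{q/2}\le(u+N_+)^{q/2}+w^q\le u^{q/2}+\tfrac q2u^{q/2-1}(N+N_-)+w^q.$$

Finally, $u^{q/2-1}N_-\le2(u^{q/2}+wu^{(q-1)/2})\le4w^q$. ∎

### D.2 Proofs of Lemmas 3.1 and 3.2

Recall that $\rho=1$, $\theta=\frac14$, and $\alpha:=\alpha_k\le\frac1{18}$. Fix $m\le k$. Write $x=x^k$, $x^+=x^{k+1}$, $y=y^m$, $\ell=\|x^+-x\|$, and $w=3\alpha\Lambda_k$. By (A.3), $5\,\mathbb E_kw^q\le\eta_k$.

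The objective in (6) is $(\alpha^{-1}-1)$-strongly convex, so

$$(1-\alpha)\|x^+-y\|^2\le\|x-y\|^2-\ell^2+2\alpha\big[\psi(y)-\psi(x^+)+\Delta_k(y)-\Delta_k(x^+)\big].$$

The definition of $y^m$ gives $\psi(y)-\psi(x^+)\le2\|x^+-x^m\|^2-2d_m^2$. Using (A.3) at $z=x^+$, we obtain

$$\begin{aligned}(1-\alpha)\|x^+-y\|^2\le{}&\|x-y\|^2+4\alpha\big(\|x^+-x^m\|^2-d_m^2\big)\\&+2\alpha\Delta_k(y)+2\alpha\Lambda_k\ell-(1-\alpha)\ell^2.\end{aligned}\tag{10}$$

In both proofs we use $2\alpha\Lambda_k\ell-\frac12\ell^2\le2\alpha^2\Lambda_k^2$.

*Proof of Lemma 3.1.* Take $m=k$. Since $1-5\alpha\ge\frac12$, (10) gives

$$(1-\alpha)\|x^+-y\|^2\le(1-4\alpha)d_k^2+2\alpha\Delta_k(y)+2\alpha^2\Lambda_k^2.$$

Testing the envelope at $x^+$ with the point $y$ yields

$$V_{k+1}\le V_k+2(\|x^+-y\|^2-d_k^2)\le V_k+N+w^2,\qquad N:=\frac{2\alpha(2\Delta_k(y)-3d_k^2)}{1-\alpha}.$$

By (A.2), $\mathbb E_kN\le-4\alpha d_k^2$. By (A.3) and $d_k^2\le V_k$,

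$$N\ge-\tfrac{18}{17}(4\alpha\Lambda_kd_k+8\alpha d_k^2)\ge-2\big(V_k+w\sqrt{V_k}\big).$$

Apply Lemma D.1 with $u=V_k$ and take conditional expectations. ∎

*Proof of Lemma 3.2.* Insert $\|x^+-x^m\|^2\le2\|x^+-y\|^2+2d_m^2$ in (10) to get

$$(1-9\alpha)\|x^+-y\|^2\le\|x-y\|^2+4\alpha d_m^2+2\alpha\Delta_k(y)+2\alpha^2\Lambda_k^2.$$

Since $1-9\alpha\ge\frac12$, this implies

$$D_{k+1}^m\le D_k^m+N+w^2,\qquad N:=\frac{\alpha\,(9\|x-y\|^2+4d_m^2+2\Delta_k(y))}{1-9\alpha}.$$

By (A.2), $\mathbb E_kN\le20\alpha D_k^m$. With $u:=1+D_k^m$, (A.3) gives $N\ge-4\alpha\Lambda_k\|x-y\|\ge-2w\sqrt u$. Lemma D.1 now yields

$$\mathbb E_kG(D_{k+1}^m)\le G(D_k^m)+20\alpha D_k^mG'(D_k^m)+\eta_k.$$

The recursion follows from $tG'(t)\le G(t)$.

Finally, $\operatorname{prox}_{\theta\psi}$ is $\frac43$-Lipschitz, so

$$d_k\le\|x-y\|+\tfrac43\|x-x^m\|\le\tfrac73\|x-y\|+\tfrac43d_m.$$

The Cauchy–Schwarz inequality gives $d_k^2\le\frac{65}9D_k^m\le8D_k^m$. ∎

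### D.3 Proof of Corollary 3.4

The function $f$ is bounded on bounded subsets of the convex set $\operatorname{dom}\varphi$, so $\psi$ is lsc. Prox-SGD is the scheme (6) with

$$\Delta_k(z)=\langle\nabla f(x^k)+e^k,z-x^k\rangle+f(x^k)-f(z).$$

We have $|\Delta_k(z)-\langle e^k,z-x^k\rangle|\le\frac L2\|z-x^k\|^2$. Under the first bound in (B.2), conditions (A.1)–(A.3) therefore hold with $\rho=L+\tau$ and $\Lambda_k=\|e^k\|$.

For the relaxed bound, take $\bar\psi=\bar f+\bar\varphi$ and $y=\operatorname{prox}_{\theta\psi}(x)$. The descent lemma, Young's inequality, and $\|\nabla f(y)\|^2\le2L(f(y)-\bar f)$ give

$$f(x)-\bar f\le2(f(y)-\bar f)+L\|x-y\|^2\le2(\operatorname{env}_{\theta\psi}(x)-\bar\psi).$$

So (A.3) holds with $\sqrt2\,\sigma_k$ in place of $\sigma_k$.

Lipschitz continuity of $\nabla f$ and of the proximal maps gives $\|x^{k+1}\|\le C_k(1+\|x^k\|+\|e^k\|)$. By (B.2) and induction, every $x^k$ lies in $L^q$. Hence Theorem 3.3 applies from an index beyond which $\alpha_k\le1/(18\rho)$.

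It remains to compare the two measures. For $x\in\operatorname{dom}\varphi$, let $v:=\nabla\operatorname{env}_{\theta\psi}(x)=(x-y)/\theta$. Then $v\in\nabla f(y)+\partial\varphi(y)$, so $y=\operatorname{prox}_{\lambda\varphi}(y-\lambda\nabla f(y)+\lambda v)$. Consequently,

$$\|x-\operatorname{prox}_{\lambda\varphi}(x-\lambda\nabla f(x))\|\le\Big(\theta+\frac{(1+\lambda L)\theta+\lambda}{1-\lambda\tau}\Big)\|v\|.\qquad∎$$

### D.4 Proof of Corollary 3.5

Let $\bar L:=\mathbb EL(\xi)$. By (C.2) and (C.3), $f(x)-f(y)\le\bar L\|x-y\|+\frac\tau2\|x-y\|^2$. Subdividing segments shows that $f$ is $\bar L$-Lipschitz on $\operatorname{dom}\varphi$. The method is the scheme (6) with

$$\Delta_k(z)=f_{x^k}(z,\xi^k)-f_{x^k}(x^k,\xi^k)+f(x^k)-f(z)\ge-\Lambda_k\|z-x^k\|,$$

where $\Lambda_k:=L(\xi^k)+\bar L$. Thus (A.1)–(A.3) hold with constant $\sigma_k$ and any positive $\rho\ge\max\{\rho_0,\omega,\tau\}$.

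To handle the initial steps, fix $y\in\operatorname{dom}\varphi$. Strong convexity of the subproblem gives

$$(1-\omega\alpha_k)\|x^{k+1}-y\|^2\le\|x^k-y\|^2+2\alpha_k[\psi(y)-\bar\psi+\Delta_k(y)_+]+\alpha_k^2\Lambda_k^2.$$

Also $\mathbb E_k\Delta_k(y)_+\le\frac\tau2\|x^k-y\|^2+2\bar L\|x^k-y\|$. Raise the displayed inequality to the power $q/2$, and use subadditivity and Jensen's inequality. By induction, every $x^k$ lies in $L^q$. So Theorem 3.3 applies from a sufficiently late index.

Finally, if $v=\nabla\operatorname{env}_{\theta\psi}(x)$, then $x-\theta v=\operatorname{prox}_{\lambda\psi}(x-\theta v+\lambda v)$. Lipschitz continuity of $\operatorname{prox}_{\lambda\psi}$ gives $\|\nabla\operatorname{env}_{\lambda\psi}(x)\|\le C\|v\|$. ∎

## E Proof of Theorem 3.6

Write $x=(u,y)\in\mathbb R^2\times\mathbb R$. The coordinate $y$ will slide down a gentle slope. From time to time, noise in $u$ lifts the iterate onto a terrace, where it stays until the floor has risen to the same height. The height gained in this way pays for occasional steep descents.

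Dividing the step sizes by a constant, while multiplying $f$ and the noise by it, leaves the iterates unchanged. So we may assume $\alpha_k\le\frac1{10}$. With $t_k=\sum_{i<k}\alpha_i\to\infty$, define

$$I_i:=\{k:i\le t_k<i+1\},\quad k_i:=\min I_i,\quad E_i:=\sum_{k\in I_i}\alpha_k^2,\quad h_i:=\tfrac12e^{-40}E_i.$$

Then $i\le t_{k_i}<i+0.1$, $\sum_{k\in I_i}\alpha_k\in[0.9,1.1]$, and $0<E_i<1$.

**Step (a): The noisy windows.** The numbers $E_j$ have infinite sum over some residue class modulo $3$. Scan the members $j\ge3$ of this class in increasing order, and put $j$ into a set $J$ exactly when

$$e^3\sum_{i\in J,\ i<j}e^{i-j}E_i\le h_j.\tag{11}$$

Summing the reverse inequality shows that the rejected $h_j$ have total at most $e^3\sum_{i\in J}E_i$. So $\sum_{i\in J}E_i$ must be infinite, and $H_i:=\sum_{j\in J,\,j\le i}h_j\to\infty$.

**Step (b): The trajectory of $y$.** For weights $w_l\in[0,1]$, $l\ge0$, not all zero, put

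$$v_k:=\sup_l\sqrt{w_l}\,e^{-|t_k-l|}>0.$$

Then $e^{-\alpha_k}\le v_{k+1}/v_k\le e^{\alpha_k}$. Since $\sum_{k\in I_m}\alpha_ke^{-2|t_k-l|}\le1.1\,e^2e^{-2|m-l|}$, there is an absolute constant $\Gamma\ge1$ with

$$\sum_{k<k_{i+1}}2\alpha_kv_k^2\le\Gamma\Big(1+\sum_{l\le i}w_l\Big)\quad\text{for all }i.\tag{12}$$

Choose an infinite set $\mathcal T\subseteq\mathbb N$ so sparse that $\Gamma\,|\mathcal T\cap[0,i]|\le H_i/4$ for all $i$. Set $w_l=1$ on $\mathcal T$, $w_l=h_l/(4\Gamma)$ on $J\setminus\mathcal T$, and $w_l=0$ otherwise.

Let $y_0:=0$, $y_{k+1}:=y_k+\alpha_kv_k$, and $Y_i:=y_{k_i}$. For $|i-l|\le1$, we have $Y_{i+1}-Y_i\ge0.9\,e^{-2}\sqrt{w_l}$. Hence $y_k\to\infty$, and for an absolute constant $c_0>0$,

$$Y_{i+1}-Y_i\ge c_0\sqrt{h_j}\qquad(j\in J,\ |i-j|\le1).\tag{13}$$

Let $v$ interpolate the values $v(y_k)=v_k$ linearly, and put $v(y):=v_0-y$ for $y<0$. Since $|v_{k+1}-v_k|\le2\alpha_kv_k$, the function $v$ is $2$-Lipschitz. By (12),

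$$\int_0^{Y_{i+1}}v\le\Gamma+\tfrac12H_i.\tag{14}$$

**Step (c): The objective.** Fix a smooth function $\chi$ with $\chi=0$ on $(-\infty,1]$, $\chi=1$ on $[2,\infty)$, and $0\le\chi'\le2$. Put

$$\chi_j(u):=\chi\Big(\frac{\|u\|^2}{h_j}\Big),\qquad S_i(y):=\chi\Big(1+\frac{y-Y_i}{Y_{i+1}-Y_i}\Big),$$

and define

$$f(u,y):=\tfrac12\|u\|^2-\int_0^yv+\sum_{j\in J}h_j\big[\chi_j(u)S_{j-1}(y)+(1-\chi_j(u))S_{j+1}(y)\big].$$

The $j$-th summand is nonnegative, vanishes for $y\le Y_{j-1}$, and equals $h_j$ for $y\ge Y_{j+2}$. So the sum is locally finite. The intervals $(Y_{j-1},Y_{j+2})$, $j\in J$, are disjoint.

The derivatives of $\chi_j$ vanish unless $\|u\|^2\le2h_j$. Together with (13), this shows that $\chi_j$ and $S_{j\pm1}$ have first derivatives $O(h_j^{-1/2})$ and second derivatives $O(h_j^{-1})$, uniformly in $j$. The sum therefore has a bounded Hessian, and $\nabla f$ is Lipschitz.

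For $y\in[Y_i,Y_{i+1}]$, the summands with $j\le i-2$ contribute at least $H_i-1$. By (14),

$$f(u,y)\ge\tfrac12\|u\|^2+\tfrac12H_i-\Gamma-1.$$

For $y<0$, we have $f(u,y)\ge\frac12(\|u\|^2+y^2)$. Thus $f$ is coercive.

**Step (d): The noise and the iterates.** Call $k$ noisy if $k\in I_j$ for some $j\in J$. For noisy $k$, let $e^k:=(\pm b^k,0)$ with an independent fair sign. Here $b^k$ is $u^k/\|u^k\|$ rotated by a right angle, or $(1,0)$ if $u^k=0$. For other $k$, let $e^k:=0$. Then $\|e^k\|\le1$ and $\mathbb E_ke^k=0$.

At every point, $\nabla_uf=\kappa u$ with

$$\kappa=1+2\sum_{j\in J}\chi'(\|u\|^2/h_j)\big(S_{j-1}(y)-S_{j+1}(y)\big)\in[1,5].$$

Let $\kappa_k$ be its value at $x^k$. By orthogonality,

$$\|u^{k+1}\|^2=(1-\alpha_k\kappa_k)^2\|u^k\|^2+\alpha_k^2\mathbf 1_{\{k\text{ noisy}\}},\qquad e^{-20\alpha_k}\le(1-\alpha_k\kappa_k)^2\le e^{-\alpha_k}.$$

Fix $j\in J$ and unroll this recursion from $u^0=0$.

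- Let $k\in I_{j+1}$. For $l\in I_j$, we have $t_k-t_{l+1}\le2$. Hence $\|u^k\|^2\ge e^{-40}E_j=2h_j$, and $\chi_j(u^k)=1$.
- Let $k\in I_{j-1}$. Every earlier noisy index $l$ lies in some $I_i$ with $i\in J$ and $i<j$, and $t_k-t_{l+1}\ge j-i-3$. By (11), $\|u^k\|^2\le h_j$, and $\chi_j(u^k)=0$.

Since $S_i'(y_k)=0$ unless $k\in I_i$, these two facts give

$$\partial_yf(u^k,y_k)=-v_k+\sum_{j\in J}h_j\big[\chi_j(u^k)S_{j-1}'(y_k)+(1-\chi_j(u^k))S_{j+1}'(y_k)\big]=-v_k.$$

By induction, the last coordinate of $x^k$ equals $y_k$ on every sample path. Since $y_k\to\infty$ and $f$ is coercive, $f(x^k)\to\infty$. Finally, for every $l\in\mathcal T$,

$$\|\nabla f(x^{k_l})\|\ge v_{k_l}\ge e^{-1/10}.$$

The theorem follows with $\mathcal K:=\{k_l:l\in\mathcal T\}$. ∎
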